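\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Jfun}{\mathcal{F}^{+}}
\newcommand{\mbench}{\texttt{MAX-upper}}

\title{Hierarchical Clustering for Euclidean Data:\\ A Proof by Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Projected Random Cut} builds a Hierarchical Clustering (HC) of points in $\mathbb R^d$ by projecting them on a random line and recursively cutting that line at random. Charikar, Chatziafratis, Niazadeh and Yaroslavtsev proved that, under the Gaussian kernel, it is a $\frac{1+\delta}{3}$-approximation for the Moseley--Wang objective, where $\delta$ is the least similarity in the input. Their proof is a trigonometric study of a projected triangle. We replace it by a one-line comparison with an isosceles triangle, whose equal sides are cut equally often. The resulting proof is self-contained, uses no trigonometry, and gives the factor $\frac{1+2\delta}{3}$ for every similarity measure that is non-increasing in the distance.
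\end{abstract}

\section{Introduction}\label{sec:intro}

Hierarchical clustering organizes a data set as the leaves of a binary tree, with the aim of keeping similar points together for as long as possible. \citet{Das16} turned this aim into an optimization problem, and \citet{MW17} proposed the complementary maximization version. Given similarities $w_{ij}\ge 0$ among $n$ points, they assign to a tree $\mathcal T$ the value
\[
\Jfun(\mathcal T)=\sum_{i<j}w_{ij}\bigl(n-|T(i,j)|\bigr),
\]
where $T(i,j)$ is the set of leaves below the least common ancestor of $i$ and $j$. Both average-linkage and a random tree approximate the maximum within a factor $\frac13$, and for average-linkage this is tight \citep{MW17,CCN19}.

In many applications the points are vectors $v_1,\dots,v_n\in\mathbb R^d$ and the similarities come from the Gaussian kernel. For this setting \citet{CCNY19} designed \textsc{Projected Random Cut} (PRC), which runs in nearly linear time and never computes a similarity. Their main theorem (Theorem~4.1 in the arXiv version) states that in every dimension PRC is a $\frac{1+\delta}{3}$-approximation in expectation, where $\delta=\min_{i,j}\exp(-\|v_i-v_j\|_2^2/2\sigma^2)$.

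The difficulty in that theorem is to show that, when PRC first splits a given triangle, the shortest side survives with probability at least $\frac13$. The original argument, which is the only one we know of, conditions on which side has the longest projection. It then computes the conditional survival probabilities as functions of the direction, using auxiliary lines, Thales's theorem and the law of sines. Finally it compares these functions by a trigonometric inequality and integrates over the direction.

\paragraph{Contributions.}
We show that the probabilities can be compared without being computed. Take two sides of a triangle, and shrink the longer one towards their common vertex until the triangle is isosceles. Every projection of the triangle shrinks while the shorter side stays put, so that side becomes more likely to be cut. For the same reason, stretching the shorter side until the triangle is isosceles makes the longer side less likely to be cut. The two isosceles triangles differ only in scale, and by symmetry their equal sides are cut equally often. Hence \emph{shorter sides are cut less often}. Display~\eqref{eq:main} below is this argument in full.

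The complete proof of the theorem consists of Lemma~\ref{lem:1d} and the proof of Theorem~\ref{thm:main}. The algorithm, the decomposition of $\Jfun$ into triples and the one-dimensional observation in Lemma~\ref{lem:1d} are taken from \citet{CCNY19}, and we reprove what we use. The new step is the proof of Lemma~\ref{lem:monotone}. We state the theorem with the factor $\frac{1+2\delta}{3}$ and for all monotone similarities; these two improvements are bookkeeping, and could also be drawn from their lemma on the shortest side.

Section~\ref{sec:small} is a supplement that the main proof does not use. By keeping the slack in \eqref{eq:main}, it shows that under the Gaussian kernel PRC beats $\frac13$ by $\Omega(1/\log(1/\delta))$ as $\delta\to0$.

\paragraph{Further related work.}
Slower algorithms achieve better factors. For arbitrary similarities, \textsc{Max-Uncut Bisection} leads to $0.4246$ \citep{Ahm19} and to $0.585$ \citep{AAV20}. For the Gaussian kernel with $\delta=\Omega(1)$, \citet{Vai21} give a randomized approximation scheme. Among scalable methods, \citet{Raj21} analyze hyperplane-based algorithms for data streams, and \citet{NYA20} use PRC as a baseline on large sets of embedding vectors. The guarantees of these papers are for other algorithms, and we do not rely on them.

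\paragraph{Open problems.}
Two questions are left open here: (1) What is the exact approximation ratio of PRC under the Gaussian kernel, as a function of $\delta$? (2) For which other norms is there a random linear projection that satisfies Lemma~\ref{lem:monotone}?

\section{Preliminaries}\label{sec:prelim}

\paragraph{Euclidean data.}
The input is a set of $n\ge3$ distinct\footnote{Repeated vectors cause no difficulty if the algorithm splits a cluster of identical points arbitrarily. A triple with a repeated vector then always keeps an identical pair, which has the largest possible weight. The analysis of all other triples is unchanged.} vectors $v_1,\dots,v_n\in\mathbb R^d$. A similarity measure is \emph{monotone distance-based} if $w_{ij}=f(\|v_i-v_j\|_2)$ for a non-increasing function $f\colon[0,\infty)\to[0,1]$. The \emph{Gaussian kernel} with bandwidth $\sigma>0$ is the case $f(t)=e^{-t^2/2\sigma^2}$; a common positive factor in the weights would not affect any approximation ratio. We write $\delta=\min_{i,j}w_{ij}$, so that all weights lie in $[\delta,1]$.

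\paragraph{An upper bound from triples.}
Fix a binary tree and three of its leaves. At their least common ancestor, two of the three go to one child and the third goes to the other. We say that the triple \emph{keeps} the pair that stays together and \emph{cuts} its other two pairs. The triple $\{i,j,k\}$ keeps $\{i,j\}$ exactly when $k\notin T(i,j)$, so $\{i,j\}$ is kept by $n-|T(i,j)|$ triples. Therefore every tree satisfies
\begin{equation}\label{eq:triples}
\Jfun(\mathcal T)=\sum_{i<j<k}\bigl(\text{weight of the pair kept by }\{i,j,k\}\bigr)
\le \sum_{i<j<k}\max(w_{ij},w_{ik},w_{jk}).
\end{equation}
Following \citet{CCNY19}, we call the right-hand side $\mbench$.

\section{Random Cuts in 1D}\label{sec:1d}

\textsc{Random Cut} takes distinct reals $x_1,\dots,x_n$. If $n=1$ it returns a leaf. Otherwise it draws $r$ uniformly from $[\min_i x_i,\max_i x_i]$, and recursively builds one subtree on the points $x_i\le r$ and another on the points $x_i>r$.

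\begin{lemma}\label{lem:1d}
Let $I$ be the smallest interval containing $x_i,x_j,x_k$. Under \textsc{Random Cut}, the triple $\{i,j,k\}$ cuts the pair $\{i,j\}$ with probability $|x_i-x_j|/|I|$.
\end{lemma}

\begin{proof}
We use induction on $n$. Conditioned on $r\in I$, the point $r$ is uniform in $I$. It then splits the triple, and it cuts $\{i,j\}$ exactly when it falls between $x_i$ and $x_j$, which has the stated probability. If $r\notin I$, which is impossible for $n=3$, the whole triple passes to a call with fewer points, where the induction hypothesis gives the same probability.
\end{proof}

\section{Random Cuts in High Dimensions}\label{sec:hd}

Algorithm~\ref{alg:prc} reduces the general case to the line by a single projection.

\begin{algorithm}[ht]
\caption{\textsc{Projected Random Cut} \citep{CCNY19}}\label{alg:prc}
\begin{algorithmic}
\STATE {\bfseries Input:} $v_1,\dots,v_n\in\mathbb R^d$.
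\STATE Draw $\mathbf g\sim N(0,I_d)$ and set $x_i=\langle v_i,\mathbf g\rangle$ for each $i$.
\RETURN the tree that \textsc{Random Cut} builds on $x_1,\dots,x_n$ (almost surely distinct).
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For all $v_1,\dots,v_n\in\mathbb R^d$ and every monotone distance-based similarity measure, the tree $\mathcal T$ returned by \textsc{Projected Random Cut} satisfies
\[
\E[\Jfun(\mathcal T)]\ \ge\ \frac{1+2\delta}{3}\cdot\mbench .
\]
In particular, under the Gaussian kernel the algorithm is a $\frac{1+\delta}{3}$-approximation for $\Jfun$ in expectation.
\end{theorem}

\begin{proof}
By \eqref{eq:triples} it is enough to show that each triple keeps, in expectation, at least $\frac{1+2\delta}{3}$ times its largest weight. Fix a triple, call it $\{1,2,3\}$, and let $q_{ij}$ be the probability that it cuts $\{i,j\}$.

\begin{lemma}\label{lem:monotone}
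For any labeling of the triple, if $\|v_2-v_1\|_2\le\|v_3-v_1\|_2$ then $q_{12}\le q_{13}$.
\end{lemma}

\begin{proof}
Let $a=\|v_2-v_1\|_2$ and $b=\|v_3-v_1\|_2$, and write $x_2-x_1=aX$ and $x_3-x_1=bY$. The variables $X,Y$ are jointly Gaussian with mean $0$ and variance $1$, so $(X,Y)$ has the same distribution as $(Y,X)$.

Let $R(x,y)=R(y,x)$ be the length of the smallest interval containing $0$, $x$ and $y$. Moving a point towards $0$ cannot lengthen this interval. Since $a\le b$, this gives
\[
a\,R(X,Y)=R(aX,aY)\ \le\ R(aX,bY)\ \le\ R(bX,bY)=b\,R(X,Y).
\]
The points $x_1,x_2,x_3$ span an interval of length $R(aX,bY)$. Applying Lemma~\ref{lem:1d} for each $\mathbf g$, and swapping $X$ and $Y$ in the middle step, we obtain
\begin{equation}\label{eq:main}
q_{12}=\E\,\frac{a|X|}{R(aX,bY)}
\ \le\ \E\,\frac{|X|}{R(X,Y)}
\ =\ \E\,\frac{|Y|}{R(X,Y)}
\ \le\ \E\,\frac{b|Y|}{R(aX,bY)}=q_{13},
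\tag{$\star$}
\end{equation}
as claimed.
\end{proof}

To finish, label the triple so that $\{1,2\}$ is a closest pair, and hence has the largest weight. It shares a point with each of the other two pairs, so by Lemma~\ref{lem:monotone} it is at least as likely to be kept as either of them. It is therefore kept with probability $p\ge\frac13$. The other two weights are at least $\delta\ge\delta w_{12}$, so the expected weight kept is at least
\begin{equation}\label{eq:finish}
\bigl(p+(1-p)\delta\bigr)\,w_{12}\ \ge\ \frac{1+2\delta}{3}\,w_{12}.
\end{equation}
This proves the theorem.
\end{proof}

\subsection{A better bound for Gaussian kernels with small \texorpdfstring{$\delta$}{delta}}\label{sec:small}

The last step above uses only $p\ge\frac13$, which also holds for a uniformly random tree. But \eqref{eq:main} has slack unless the two sides have nearly equal lengths, and in that case their Gaussian weights are comparable. This yields a much better dependence on $\delta$.

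\begin{theorem}\label{thm:small}
Let $L=1+\ln(1/\delta)$. Under the Gaussian kernel, the tree $\mathcal T$ returned by \textsc{Projected Random Cut} satisfies
\[
\E[\Jfun(\mathcal T)]\ \ge\ \Bigl(\frac13+\frac1{81L}\Bigr)\cdot\mbench .
\]
\end{theorem}

\begin{proof}
Label a triple so that $\{1,2\}$ is a closest pair and $\{1,3\}$ is a farthest pair. In the notation of Lemma~\ref{lem:monotone}, put $s=a/b\le1$, $Z=Y/X$ and $z=|Z|$. The pointwise slack in the first inequality of \eqref{eq:main} is
\[
D=\frac1{R(1,Z)}-\frac{s}{R(s,Z)}\ \ge\ 0 .
\]
Suppose that $1\le z\le2$. Then $D=\frac{1-s}{z}$ if $Z>0$, and $D=\frac{(1-s)z}{(1+z)(s+z)}$ if $Z<0$. In both cases $D\ge\frac{(1-s)z}{(1+z)^2}\ge\frac29(1-s)$.

We claim that $\Pr[1\le z\le 2]\ge\frac16$. If the three points are collinear then $z=1$. Otherwise, the component of $\mathbf g$ parallel to their plane has some length $\rho$ and makes a uniformly distributed angle $\theta$ with $v_2-v_1$. Since $|X|=\rho|\cos\theta|$ and $|Y|\le\rho$, we have $\Pr[z>2]\le\Pr[|\cos\theta|<\frac12]=\frac13$. The symmetry of $X$ and $Y$ gives $\Pr[z\ge1]\ge\frac12$, and the claim follows.

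Thus $q_{13}-q_{12}\ge\E D\ge\frac{1-s}{27}$. Together with $q_{23}\ge q_{12}$ and $q_{12}+q_{13}+q_{23}=2$, this gives
\[
p=1-q_{12}\ \ge\ \frac13+\frac{1-s}{81}.
\]
If $1-s\ge1/L$, the expected weight kept is at least $p\,w_{12}\ge(\frac13+\frac1{81L})w_{12}$. Otherwise $1-s^2\le2/L$, and so
\[
\frac{w_{23}}{w_{12}}\ \ge\ \frac{w_{13}}{w_{12}}=w_{13}^{\,1-s^2}\ \ge\ \delta^{2/L}\ \ge\ e^{-2}.
\]
Then \eqref{eq:finish} applies with $e^{-2}$ in place of $\delta$, and $\frac{1+2e^{-2}}{3}>\frac13+\frac1{81}\ge\frac13+\frac1{81L}$. Summing over all triples completes the proof.
\end{proof}

\end{document}
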